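\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The optimal Davis-Kahan bound in the infinity norm]{Matrix Perturbation:\\ The Optimal Davis-Kahan Bound in the Infinity Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many spectral algorithms need every coordinate of an eigenvector to be stable under noise. For a low rank signal and independent bounded noise, Bhardwaj and Vu proved an infinity norm version of the Davis-Kahan theorem, and asked for the best possible bound.

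We determine the worst-case bound up to a constant factor, simultaneously in the signal strength, the gap, the coherence, and the variance and size of the noise entries. It needs no gap assumption and does not involve the condition number. It applies to every eigenvalue exceeding $1+\varepsilon$ times the norm of the noise, even when the noise has only logarithmically many non-zero entries per row. The key idea is to leave out a random set of rows and columns.

As an application, one truncated SVD followed by rounding solves noisy matrix completion at the optimal density, for incoherent matrices of bounded rank with arbitrary singular values.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Davis-Kahan theorem}
A spectral algorithm is designed for a signal matrix $A$ but is run on a noisy matrix $\tilde A=A+E$. Its analysis requires a comparison of the eigenvectors of the two.

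Let $A$ and $E$ be real symmetric matrices of size $n$. Write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $A$ and $u_1,\dots,u_n$ for orthonormal eigenvectors. Define $\tilde\lambda_i,\tilde u_i$ likewise, with signs such that $\langle\tilde u_i,u_i\rangle\ge0$. The gap $\delta_i$ is the distance from $\lambda_i$ to $\{\lambda_j:j\ne i\}\cup\{0\}$. The theorem of Davis and Kahan \cite{DK} gives
\[
\|\tilde u_i-u_i\|_2=O(\|E\|/\delta_i),
\]
which is informative only if the gap is larger than the noise.

\vskip2mm
{\it Notation.} For a matrix $M$, we write $\|M\|$ for the spectral norm, $\|M\|_\infty$ for the largest absolute value of an entry, and $\|M\|_{2,\infty}$ for the largest length of a row. If $M$ is square, $M^\circ=M-\diag M$ is its off-diagonal part.

\subsection{Low rank data with random noise}
We work in the following model.

\begin{assumption}\label{as}
The matrix $A=U\Lambda U^T$ is deterministic of rank $r\ge1$. Here $\Lambda$ lists the non-zero eigenvalues in decreasing order, $U$ is the $n\times r$ matrix of their eigenvectors, and $\|U\|_{2,\infty}\le\mu\le1$. The entries $\xi_{ab}$, $a\le b$, of $E$ are independent, with
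\[
\E\xi_{ab}=0,\qquad|\xi_{ab}|\le K,\qquad\sigma_{ab}^2:=\E\xi_{ab}^2\le\sigma^2,\qquad\text{where }0<\sigma\le K.
\]
\end{assumption}

We put $R_a=\sum_b\sigma_{ab}^2$, $R=\max_aR_a$ and $\omega=R-\min_aR_a$. Dense noise has $K=O(\sigma)$. Sparse noise with about $d$ large entries per row has $\sigma^2\approx K^2d/n$.

O'Rourke, Vu and Wang \cite{OVW} showed that much smaller gaps can be tolerated in this model. For fixed $r$ and $\lambda_1=\|A\|$, with probability $.99$,
\[
\|\tilde u_1-u_1\|_2=O\Big(\frac K{\delta_1}+\frac{\|E\|}{\lambda_1}+\frac{\|E\|^2}{\lambda_1\delta_1}\Big).
\]

\subsection{Bounds in the infinity norm}
For gaps larger than $\|E\|$, entrywise bounds are proved in \cite{AFWZ,EBW,Lei}, among other works. Bhardwaj and Vu \cite[Theorem 10]{BV} reached small gaps. With $\kappa_i=\|A\|/|\lambda_i|$ and $c$ of order $r^3$, they proved that with high probability
\begin{equation}\label{BV}
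\|\tilde u_i-u_i\|_\infty\le c\|U\|_\infty\Big(\kappa_i\|\tilde u_i-u_i\|_2+\frac{\|E\|}{|\lambda_i|}+\frac{\kappa_iK\sqrt{\log n}}{\delta_i}\Big)+\frac{cK\sqrt{\log n}}{|\lambda_i|}.
\end{equation}
They index and measure gaps by singular values, and they assume, in essence, that
\[
|\lambda_i|>c\|E\|,\qquad\delta_i>c\big(K\sqrt{\log n}+\|E\|^2/|\lambda_i|+\kappa_i\|E\|\|U\|_\infty\big).
\]
A second result \cite[Theorem 15]{BV} improves the last term when $\sigma^2\le K\le n$, provided that $|\lambda_i|>c\sqrt{Kn}\log^{2.01}n$.

Wang \cite{W} later obtained bounds without $\kappa_i$ for iid Gaussian noise and gaps of order at least $\sigma r\sqrt{r+\log n}$. Tran and Vu \cite{TV} treated low rank approximations under general noise, with a polylogarithmic loss; see also \cite{MTVZ}.

The closest work is that of Liu, Wang and Wang \cite{LWW}, who identified the bias caused by unequal row variances. For bounded noise, their main bound has $rK\log n/|\lambda_i|$ in place of the last term of \eqref{BV}, and it assumes a gap of order at least $rK\log n+\omega/|\lambda_i|$. They reduce that term to one of Bernstein type when $|\lambda_i|$ is at least of order $\sqrt{rR\log n}$, which is $\sqrt{r\log n}$ times the noise level. They also allow sub-Gaussian entries, and they track the alignment of $U$ with the variance profile. We do not pursue these two refinements.

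\section{New results}

\subsection{The question and the parameters}
Bhardwaj and Vu \cite[Question 4]{BV} asked for the best possible bound on $\|\tilde u_i-u_i\|_\infty$. They proposed the target
\begin{equation}\label{guess}
\|\tilde u_i-u_i\|_\infty\le(\log n)^{O(1)}\,\|U\|_\infty\|\tilde u_i-u_i\|_2,
\end{equation}
and a stronger form with $\|u_i\|_\infty$ in place of $\|U\|_\infty$. We answer the question and decide both forms.

Fix $\varepsilon\in(0,1]$. From now on, $C$, $c$ and the constants in $O(\cdot)$ are positive and depend only on $\varepsilon$, and $n$ is large in terms of $\varepsilon$. Let $L\ge r+\log n$ be a parameter, which sets the failure probability.

\begin{definition}
An eigenvalue $\tilde\lambda$ of $\tilde A$ is an {\it outlier} if
\[
|\tilde\lambda|\ge\tau:=\max\{(1+\varepsilon)\|E\|,\ \varepsilon K\sqrt L\}.
\]
\end{definition}

For $L=O(\log n)$, the second term matters only for noise with fewer than a small multiple of $\log n$ large entries per row. Next, set $\ell=\log(eK/\sigma)$ and $s_*=\sqrt{\ell/L}$, and define
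\[
\rho(s)=\sigma\sqrt L+\frac{KLs}{\log(e+K\sqrt L\,s/\sigma)}\quad(0<s\le s_*),\qquad\rho(s)=\rho(s_*)\quad(s>s_*).
\]
This is the largest deviation, at probability $e^{-L}$, of a normalized sum of noise entries with coefficients bounded by $s$; see Lemmas \ref{bennett} and \ref{anti}. The function $\rho$ is non-decreasing, $\rho(2s)\le2\rho(s)$, and
\begin{equation}\label{rho}
\rho(s)\le\min\{\sigma\sqrt L+KLs,\ 3K\sqrt L\}.
\end{equation}
Finally, let $\Pi=UU^T$ and $Q=I-\Pi$.

\subsection{Main theorems: From $\ell_2$ to $\ell_\infty$}

\begin{theorem}\label{main}
With probability at least $1-e^{-L}$, the following holds. If $\tilde u$ is a unit eigenvector of an outlier $\tilde\lambda$, and $u$ is any vector in the range of $A$, then
\begin{equation}\label{eq:main}
\|\tilde u-u\|_\infty\le\mu\|\Pi(\tilde u-u)\|_2+C\Big(\frac{\rho(\mu)}{|\tilde\lambda|}+\mu\frac{\|E\|^2}{\tilde\lambda^2}\Big).
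\end{equation}
More generally, if the columns of $\tilde U$ are orthonormal eigenvectors of $\tilde A$ whose eigenvalues have absolute value at least $t\ge\tau$, then
\begin{equation}\label{eq:space}
\|Q\tilde U\|_{2,\infty}\le C\Big(\frac{\rho(\mu)}t+\mu\frac{\|E\|^2}{t^2}\Big).
\end{equation}
\end{theorem}

By \eqref{rho} and $\|U\|_{2,\infty}\le\sqrt r\|U\|_\infty$, this contains Theorems 10 and 15 of \cite{BV}, up to constants. The gap and the condition number have disappeared from both the hypotheses and the bound. No logarithm is lost in the signal-to-noise condition. Taking $u=0$ gives the delocalization bound $\|\tilde u\|_\infty\le C(\mu+\rho(\mu)/|\tilde\lambda|)$ for every outlier.

One cannot take $\varepsilon=0$. Let $E$ be a star, with $n/2$ random signs in one row and the matching column, and let $A$ have a single flat eigenvector supported away from the star. Then $\|E\|$ is an eigenvalue of $\tilde A$, and its eigenvector has a coordinate $1/\sqrt2$.

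When the variances are comparable, the additive terms can be absorbed, and \eqref{guess} holds as proposed.

\begin{corollary}\label{cor}
Suppose that $\sigma_{ab}^2\ge\varepsilon\sigma^2$ for all $a\ne b$, and that $\sigma^2n\ge CK^2L$ for a large enough $C$. With probability at least $1-2e^{-L}$, whenever $\tilde\lambda_i$ is an outlier,
\[
\|\tilde u_i-u_i\|_\infty\le C\Big(\mu+\frac{\rho(\mu)}{\sigma\sqrt n}\Big)\|\tilde u_i-u_i\|_2\le3C\sqrt L\,\mu\,\|\tilde u_i-u_i\|_2.
\]
\end{corollary}

\begin{remark}
If $A=\lambda uu^T$ and $\lambda\to\infty$, then $\lambda(\tilde u_1-u)\to QEu$. For flat $u$ and a random sign matrix $E$, this limit has length of order $\sqrt n$ and largest coordinate of order $\sqrt{\log n}$. So the factor $\sqrt L$ is needed. If $E$ is a star centered outside the support of $u$, the limit has only one non-zero coordinate. So \eqref{guess} fails without an assumption on the variances.

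The stronger form of \eqref{guess} fails even for random signs. Take $n$ even, $u_2=e_1$, $u_1$ flat on the other coordinates, and $\lambda_1=\lambda_2+n\to\infty$. Then $\tilde u_1\to(\cos\phi)u_1+(\sin\phi)e_1$ with $\phi\ne0$, since $e_1^TEu_1\ne0$. The $\ell_2$ and $\ell_\infty$ errors are therefore comparable, although $\|u_1\|_\infty=(n-1)^{-1/2}$.
\end{remark}

\subsection{Main theorems: The optimal bound}
We now remove the unknown $\ell_2$ error from the bound. By symmetry it is enough to consider positive outliers.

\begin{theorem}\label{explicit}
With probability at least $1-e^{-L}$, for every $i$ with $\tilde\lambda_i\ge\tau$,
\begin{equation}\label{eq:explicit}
\|\tilde u_i-u_i\|_\infty\le C\Big[\frac{\rho(\mu)}{\lambda_i}+\mu\min\Big\{1,\ \frac{\rho(\mu^2)}{\delta_i}+\frac{\|E\|^2}{\lambda_i\delta_i}\Big\}\Big].
\end{equation}
\end{theorem}

If $\sigma^2n\ge K^2L$, then $\|E\|=O(\sigma\sqrt n)$ with high probability (Fact \ref{conc}). The next theorem thus shows that every term of \eqref{eq:explicit} is sharp, including the logarithms.

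\begin{theorem}[Optimality]\label{lower}
There are absolute constants $C,c>0$ with the following property. Suppose that
\[
L\ge2+\log n,\quad\sigma\le K,\quad\sigma^2n\ge CK^2L,\quad\frac C{\sqrt n}\le\mu\le1,\quad\lambda\ge C\sigma\sqrt n,\quad0<\delta\le\frac\lambda2.
\]
Then there are $A$ and $E$ satisfying Assumption \ref{as}, with $r\le2$, $\lambda_1=\lambda$ and $\delta_1\ge\delta$, such that with probability at least $3e^{-L}$,
\[
\|\tilde u_1-u_1\|_\infty\ge c\Big[\frac{\rho(\mu)}\lambda+\mu\min\Big\{1,\ \frac{\rho(\mu^2)}\delta+\frac{\sigma^2n}{\lambda\delta}\Big\}\Big].
\]
\end{theorem}

\subsection{Main theorems: Balanced noise}
As discovered in \cite{LWW}, the term $\|E\|^2/(\lambda_i\delta_i)$ reflects unequal row variances. We obtain a bound of their type with no gap assumption, and with $K\sqrt{r+\log n}$ in place of $rK\log n$. Here $C_0$ is the absolute constant of Fact \ref{conc}.

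\begin{theorem}\label{balanced}
If $\lambda_i\ge4(\E\|E\|+C_0K\sqrt L)$, then with probability at least $1-2e^{-L}$,
\[
\|\tilde u_i-u_i\|_\infty\le C\Big[\frac{\rho(\mu)}{\lambda_i}+\|u_i\|_\infty\frac{\|E\|^2}{\lambda_i^2}+\mu\min\Big\{1,\ \frac{K\sqrt L}{\delta_i}+\frac\omega{\lambda_i\delta_i}\Big\}\Big].
\]
\end{theorem}

For $\omega=0$ and $K=O(\sigma)$, this is the analogue for bounded entries of the Gaussian bound in \cite{W}, with $\sqrt{r\log n}$ improved to $\sqrt{r+\log n}$.

\begin{remark}[Scope]
Theorem \ref{lower} concerns the worst case under Assumption \ref{as}. We do not claim that Theorem \ref{balanced} is sharp for sparse noise. We also do not know whether the term $\varepsilon K\sqrt L$ in $\tau$ can be dropped.
\end{remark}

\subsection{The rectangular case}\label{rect}
Let $A=U\Sigma V^T$ be an $m\times n$ matrix of rank $r$. The symmetric matrix $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$ has rank $2r$ and eigenvectors $(u_i,\pm v_i)/\sqrt2$. Our upper bounds therefore apply to singular vectors, in dimension $m+n$ and with $\mu=\max\{\|U\|_{2,\infty},\|V\|_{2,\infty}\}$.

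\subsection{Sketch of the proofs and main new ideas}
As in \cite{EKYY,JN,EBW}, we expand an eigenvector in powers of $E$. The coefficients are bounded independently of the spectrum of $A$, so the problem is to control the rows of $E^kU$. The moment estimates in those papers lose a power of $\log n$ for each factor of $E$. The following lemma has no such loss.

\begin{lemma}[Power Lemma]\label{power}
Let $\theta=(1+\varepsilon)^{-1/3}$. There is an event $\mathcal E$ of probability at least $1-e^{-L}$ on which $\|U^TEU\|\le C\rho(\mu^2)$, $\|EU\|_{2,\infty}\le C\rho(\mu)$, and
\[
\|(E^k)^\circ U\|_{2,\infty}\le C\rho(\mu)(\theta\tau)^{k-1}\qquad\text{for all }k\ge1.
\]
\end{lemma}

We prove it by studying $g=((z-E)^{-1})^\circ v$ for a fixed vector $v$. Leaving out one row and applying Bernstein's inequality bounds $\|g\|_\infty$ in terms of the same quantity for a minor, with a factor $KL/|z|$. For sparse noise this factor exceeds one.

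However, a sparse row sees only a random set of coordinates. We therefore control the $\ell_2$ norm of $g$ on an {\it independent random set}. Leaving out this whole set bounds the quantity in terms of itself, with a factor $K\sqrt q/|z|$ in the $q$th moment. This is small when $q$ is a small multiple of $L$. The argument develops the iterative leave-one-out method of \cite{BV}, where rows are removed one at a time. Bennett-type estimates for a single row were used earlier in \cite{AFWZ,Lei}.

\section{Applications}

\subsection{Low rank approximation}
Let $\tilde A_t=\sum_{|\tilde\lambda_j|\ge t}\tilde\lambda_j\tilde u_j\tilde u_j^T$.

\begin{theorem}\label{approx}
With probability at least $1-e^{-L}$, for all $t\ge\tau$,
\[
\|\tilde A_t-A\|_\infty\le C\big(\mu^2t+\rho(\mu)^2/t\big).
\]
\end{theorem}

The threshold may cut through a cluster of eigenvalues. A gap-free bound of this kind, with additional factors of $r$ and $\log n$, appears in \cite[Lemma 1]{JN}.

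\subsection{Matrix completion with noise}
Let $A=U\Sigma V^T$ be an $m\times n$ integer matrix with $\|A\|_\infty\le B$, where $B\ge1$. Put $N=m+n$, and suppose that all rows of $U$ and $V$ have squared length at most $\nu/N\le1$. Let $Z$ have independent mean zero entries bounded by $B$. Each entry of $A+Z$ is observed independently with probability $p$.

\begin{algorithm}[Approximate-and-Round \cite{BV}]\label{alg}
Divide the observed entries by $p$ and set the others to zero. Discard all singular values below $cN/\nu$. Round each entry to the nearest integer.
\end{algorithm}

\begin{theorem}\label{mc}
For suitable absolute constants $c$ and $C$, if
\[
p\ge CB^2\nu(\nu+\log N)/N,
\]
then Algorithm \ref{alg} outputs $A$ with probability at least $1-N^{-2}$.
\end{theorem}

For $B,\nu=O(1)$ the density is $O(\log N/N)$. This is optimal, since at lower order some rows are not observed at all. The same density is reached in \cite{AFWZ} when the condition number is bounded. The result of \cite{BV} needs a gap assumption and $p>N^{-1}\log^{4.03}N$. The paper \cite{TV} removes both spectral assumptions, but also needs a higher power of $\log N$. For the noiseless problem, optimal bounds were recently obtained by convex programming \cite{H,Y}.

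\subsection*{The outline of the rest of the paper}
Section \ref{prep} collects the tools. We derive Theorem \ref{main} from the Power Lemma in Section \ref{s:main}, and prove the lemma in Section \ref{s:power}. Sections \ref{s:explicit} and \ref{s:balanced} contain the other upper bounds, Section \ref{s:lower} the lower bound, and Section \ref{s:app} the applications.

\section{Preparation}\label{prep}

\subsection{Linear algebra}
The unit sphere of $\R^k$ has a $\frac12$-net of size at most $5^k$ and a $\frac14$-net of size at most $9^k$. The length of a vector is at most twice its largest inner product with a point of the first net. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on the second \cite[Chapter 4]{V}.

For $J\subset[n]$, let $P_J$ be the projection onto the coordinates in $J$. Put $E^S=P_{S^c}EP_{S^c}$, so that $\|E^{S\cup J}\|\le\|E^S\|$. Given $T>0$ and a complex $z$ with $|z|>T$, define
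\begin{equation}\label{G}
G^S=(z-E^S)^{-1}\ \text{ if }\|E^S\|\le T,\qquad G^S=0\ \text{ otherwise},\qquad G=G^\emptyset.
\end{equation}
Thus $\|G^S\|\le1/(|z|-T)$ always.

\begin{lemma}\label{leave}
If $v$ vanishes on $J$ and $X=P_JE^SP_{J^c}$, then $P_JG^Sv=P_JG^SXG^{S\cup J}v$.
\end{lemma}

\begin{proof}
We may assume $\|E^S\|\le T$. The vector $y=G^{S\cup J}v$ vanishes on $J$, so $(z-E^S)y=v-Xy$. Apply $P_JG^S$ to both sides.
\end{proof}

We also use the standard reduction of outliers to dimension $r$; compare \cite{BGN}.

\begin{lemma}\label{schur}
Suppose $z=\tilde\lambda_i>\|E\|$, and let
\[
H=U^TEU+U^TEQ(z-QEQ)^{-1}QEU.
\]
Then $z$ is the $i$th largest eigenvalue of $\Lambda+H$, with eigenvector $U^T\tilde u_i$. Moreover,
\[
\|H-U^TEU\|\le\frac{\|E\|^2}{z-\|E\|},\qquad U^T(z-E)^{-1}U=(z-H)^{-1},\qquad\|Q\tilde u_i\|_2\le\frac{\|E\|}z.
\]
\end{lemma}

\begin{proof}
The block of $\tilde A-z$ on the range of $Q$ is negative definite, and its Schur complement is $\Lambda+H-z$. Hence $\tilde A-z$ and $\Lambda+H-z$ have the same numbers of positive and of zero eigenvalues, and $U^T$ maps the first kernel bijectively to the second. The first displayed bound is immediate. The identity is the Schur complement formula for $z-E$. The last bound follows from $zQ\tilde u_i=QE\tilde u_i$.
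\end{proof}

\subsection{Probability}
For a random scalar or vector $Y$, write $\|Y\|_{(q)}=(\E\|Y\|_2^q)^{1/q}$.

\begin{lemma}\label{bennett}
Let $\xi_j$ be independent with mean zero, $|\xi_j|\le K$ and $\E\xi_j^2\le\sigma^2$. If $\|v\|_2\le1$ and $\|v\|_\infty\le s$, then $Y=\sum_jv_j\xi_j$ satisfies $\|Y\|_{(L)}\le C\rho(s)$.
\end{lemma}

\begin{proof}
Suppose first that $s\le s_*$, and put $x=K\sqrt L\,s/\sigma$. Bennett's inequality \cite[Theorem 2.9]{BLM} implies
\[
\Pb(|Y|>t)\le2\exp\Big(-\frac t{2Ks}\log\Big(1+\frac{Kst}{\sigma^2}\Big)\Big).
\]
For $t=y\rho(s)$ with $y\ge1$, the exponent has absolute value at least
\[
\frac{yL}2\Big(\frac1x+\frac1{\log(e+x)}\Big)\log(1+x)\ge\frac{yL}4.
\]
Integrating the tail proves the claim. If $s>s_*$, the coefficients larger than $s_*$ in absolute value have $\ell_1$ norm at most $1/s_*$. They contribute at most $K/s_*\le C\rho(s_*)$, and the first case covers the rest.
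\end{proof}

\begin{fact}[{\cite[Theorem 2]{BBLM}}]\label{ES}
Let $Y$ be a function of independent random variables, and let $Y_j$ be its value after the $j$th variable is resampled. Put $V=\sum_j\E'(Y-Y_j)_+^2$, where $\E'$ averages over the resampling. Then $\|(Y-\E Y)_+\|_{(q)}\le\sqrt{3q}\,\|\sqrt V\|_{(q)}$ for all real $q\ge2$.
\end{fact}

The next fact consists of Talagrand's inequality for convex functions \cite[Theorem 7.12]{BLM}, centered at the mean, and the norm bound of \cite[Corollary 3.12 and Remark 3.13]{BvH}.

\begin{fact}\label{conc}
There is an absolute constant $C_0\ge1$ with the following property. Let $f$ be a convex function on symmetric matrices that is $b$-Lipschitz in the spectral norm. Then $\operatorname{Var}f(E)\le(C_0bK)^2$, and each of
\[
|f(E)-\E f(E)|\le C_0bK\sqrt L,\qquad\|E\|\le4\sqrt R+C_0K\sqrt L
\]
holds with probability at least $1-e^{-10L}$.
\end{fact}

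\section{Proof of Theorem \ref{main} via the Power Lemma}\label{s:main}

Assume that $\mathcal E$ occurs, and let $t\ge\tau$. The diagonal entries of $E^k$ are bounded by $\|E\|^k$. Thus for $k\ge2$,
\[
\|E^kU\|_{2,\infty}\le C\rho(\mu)(\theta\tau)^{k-1}+\mu\|E\|^k,\qquad\|\Pi E^kU\|_{2,\infty}\le\mu\|E\|^k.
\]
For $k=1$, both norms are at most $C\rho(\mu)$. Summing the geometric series gives
\begin{equation}\label{sum}
\sum_{k\ge1}t^{-k}\big(\|E^kU\|_{2,\infty}+\|\Pi E^kU\|_{2,\infty}\big)\le C\Big(\frac{\rho(\mu)}t+\mu\frac{\|E\|^2}{t^2}\Big).
\end{equation}

Write $\tilde A\tilde U=\tilde U\tilde\Lambda$ with $\tilde\Lambda$ diagonal, and set $W=U^TA\tilde U\tilde\Lambda^{-1}$. Then
\begin{equation}\label{W}
UW=\tilde U-E\tilde U\tilde\Lambda^{-1},\qquad\text{so}\qquad\|W\|\le2.
\end{equation}
This is why the spectrum of $A$ plays no role. Iterating \eqref{W}, we obtain
\begin{equation}\label{series}
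\tilde U=\sum_{k\ge0}E^kUW\tilde\Lambda^{-k}.
\end{equation}
Multiplying by $Q=I-\Pi$ removes the term $k=0$. Since $\|W\tilde\Lambda^{-k}\|\le2t^{-k}$, the bound \eqref{eq:space} follows from \eqref{sum}. Finally, $\tilde u-u=\Pi(\tilde u-u)+Q\tilde u$, and $\|v\|_\infty\le\mu\|v\|_2$ for every $v$ in the range of $A$. This proves \eqref{eq:main}. \qed

\section{Proof of the Power Lemma}\label{s:power}

In this section, $\rho=\rho(\mu)$, $\gamma=1/\theta$, $C_1=100/\varepsilon^2$, and
\[
\mathcal V=\{v\in\R^n:\|v\|_2\le1,\ \|v\|_\infty\le\mu\}.
\]

\begin{proposition}\label{key}
There is a constant $\beta=\beta(\varepsilon)\in(0,1)$ such that the following holds with $q=\beta L$. Let $T$ be deterministic with $\max\{K^2L,R\}\le C_1T^2$, let $|z|=\gamma T$, and define $G$ by \eqref{G}. Then for all $a\in[n]$ and $v\in\mathcal V$,
\[
\|(G^\circ v)_a\|_{(q)}\le C\rho/T^2.
\]
\end{proposition}

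\begin{proof}[Proof of Lemma \ref{power} given the proposition]
A unit vector $v$ in the range of $A$ lies in $\mathcal V$. Lemma \ref{bennett} applies to $(Ev)_a$ with $s=\mu$, and to $\frac12v^TEv$ with $s=\mu^2$. By Markov's inequality and a union bound over $a$ and the nets, the first two claims fail with probability at most $e^{-3L}$.

Next, $R\le\max\{24K^2L,2\|E\|^2\}$ with probability at least $1-e^{-3L}$. Indeed, suppose $R_a=R>24K^2L$. By Chernoff's bound, $\sum_b\xi_{ab}^2<R/2$ has probability at most $e^{-R/8K^2}$, and $\sum_b\xi_{ab}^2\le\|E\|^2$.

On this event, choose an integer power $T$ of $\gamma$ in $[\theta^3\tau,\theta^2\tau]$. It satisfies the hypothesis of the proposition, and also $\|E\|\le T$ and $\gamma T\le\theta\tau$. Since $\varepsilon K\sqrt L\le\tau\le2nK\sqrt L$, there are only $O(\log n)$ candidates for $T$.

Fix a candidate $T$ satisfying the hypothesis, a coordinate $a$, and a point $v$ of a $\frac12$-net of the unit sphere of the range of $A$. Let $Y$ be the average of $|(G^\circ v)_a|$ over the circle $|z|=\gamma T$. By Minkowski's inequality, $\|Y\|_{(q)}\le C\rho/T^2$. Therefore
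\[
\Pb\big(Y>e^{6/\beta}C\rho/T^2\big)\le e^{-6L}.
\]
There are at most $e^{3L}$ triples $(T,a,v)$. So with probability at least $1-e^{-3L}$, we have $Y=O(\rho/T^2)$ for all of them. When $\|E\|\le T$, Cauchy's formula gives, for every $k\ge1$,
\[
|((E^k)^\circ v)_a|=\Big|\frac1{2\pi}\oint_{|z|=\gamma T}z^k(G^\circ v)_a\,dz\Big|\le(\gamma T)^{k+1}Y\le C\rho(\gamma T)^{k-1}.
\]
Passing from the net to the sphere proves the last claim. The total failure probability is at most $3e^{-3L}\le e^{-L}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By scaling, assume $T=1$. Put $F^S=(G^S)^\circ$. Both $G^S$ and $F^S$ have norm $O(1)$. We choose $\beta$ in Step 3, and the constants before that choice do not depend on it. As $n$ is large, $2\le q\le L$.

For each $a$, let $J_a$ be a random set, independent of $E$, that contains each $b$ independently with probability $\sigma_{ab}^2/K^2$. Define
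\[
M=\sup\big\{\|P_{J_a}F^Sv\|_{(q)}:\ a\in[n],\ S\subset[n],\ v\in\mathcal V\big\}<\infty.
\]
We claim that for all deterministic $J,S\subset[n]$ and all $v\in\mathcal V$,
\begin{equation}\label{rec}
\|P_JF^Sv\|_{(q)}\le C_2\Big(\rho\sqrt{1+|J|/L}+K\sqrt q\,|J|^{1/q}M\Big),
\end{equation}
where $C_2=C_2(\varepsilon)\ge1$.

\vskip2mm
{\noindent\bf Step 1: Leaving out $J$.} We use the standard decoupling identity (see \cite[Section 6.1]{V}). If $D$ is a uniformly random subset of $[n]$, then $F^S=4\E_DP_DG^SP_{D^c}$. Hence
\[
P_JF^Sv=4\E_D\,P_{J\cap D}G^S(P_{D^c}v).
\]
The vector $P_{D^c}v$ lies in $\mathcal V$ and vanishes on $J\cap D$. The right side of \eqref{rec} increases with $|J|$. It therefore suffices to prove the same bound for $P_JG^Sv$, where $v\in\mathcal V$ vanishes on $J$.

For such $v$, Lemma \ref{leave} gives
\[
\|P_JG^Sv\|_2\le C(\|Xd\|_2+\|Xg\|_2),\qquad d=(\diag G^{S\cup J})v,\quad g=F^{S\cup J}v.
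\]
The entries of $X=P_JE^SP_{J^c}$ are independent of each other and of $(d,g)$. Also $\|d\|_2,\|g\|_2\le C$ and $\|d\|_\infty\le C\mu$.

\vskip2mm
{\noindent\bf Step 2: The two products.} Condition on $(d,g)$. By treating real and imaginary parts separately, we may assume that they are real.

Split $J$ into at most $2(1+|J|/L)$ blocks of size at most $L$. For a block $J'$ and a unit vector $w$ supported on it, Lemma \ref{bennett} gives $\|w^TXd\|_{(L)}\le C\rho$. A net of size at most $5^L$ then gives $\|P_{J'}Xd\|_{(L)}\le10C\rho$. Summing the squares over the blocks with Minkowski's inequality, we get
\begin{equation}\label{Xd}
\|Xd\|_{(q)}\le C\rho\sqrt{1+|J|/L}.
\end{equation}

Now let $Y=\|Xg\|_2$, so that $\E Y\le C\sigma\sqrt{|J|}$. Choose a unit vector $w$, depending on $X$ and supported on $J$, with $Y=w^TXg$. Replacing $X_{ab}$ by $X_{ab}'$ decreases $Y$ by at most $|w_a||X_{ab}-X'_{ab}||g_b|$. In the notation of Fact \ref{ES},
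\[
V\le\sum_{a\in J}w_a^2\sum_b(X_{ab}^2+\sigma^2)g_b^2\le C\sigma^2+\max_{a\in J}\sum_bX_{ab}^2g_b^2.
\]
Each $X_{ab}^2/K^2$ lies in $[0,1]$ and has mean at most $\sigma_{ab}^2/K^2$. Replacing it by a Bernoulli variable of mean $\sigma_{ab}^2/K^2$ can only increase the expectation of an increasing convex function. Doing this for each $b$ in turn gives
\[
\E_X\Big(\sum_bX_{ab}^2g_b^2\Big)^{q/2}\le K^q\,\E_{J_a}\|P_{J_a}g\|_2^q.
\]
After averaging over $g$, the right side is at most $K^qM^q$. Bound the $(q/2)$th power of the maximum over $a\in J$ by the sum of these powers. Fact \ref{ES} then yields, unconditionally,
\begin{equation}\label{Xg}
\|Xg\|_{(q)}\le C\sigma(\sqrt{|J|}+\sqrt q)+CK\sqrt q\,|J|^{1/q}M.
\end{equation}
Since $\sigma\sqrt L\le\rho$, the bounds \eqref{Xd} and \eqref{Xg} prove \eqref{rec}.

\vskip2mm
{\noindent\bf Step 3: The bootstrap.} Put $N_0=C_1/K^2$. By hypothesis, $L\le N_0$ and $\E|J_a|\le N_0$. Since $\E e^{|J_a|}\le e^{2N_0}$, we have $\||J_a|\|_{(q)}\le CN_0$. Apply \eqref{rec} conditionally on $J=J_a$, take the $q$th moment over $J_a$, and then take the supremum. This gives
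\[
M\le C\rho\sqrt{N_0/L}+C_2K\sqrt q\,N_0^{1/q}M.
\]
As $N_0\ge L$ and $q\ge2$,
\[
K\sqrt q\,N_0^{1/q}=\sqrt{C_1q}\,N_0^{1/q-1/2}\le\sqrt{C_1\beta}\,L^{1/(\beta L)}.
\]
Choose $\beta=1/(16C_1C_2^2)$. For large $n$ we have $L^{1/(\beta L)}\le2$, so the coefficient of $M$ on the right is at most $1/2$. It follows that $K\sqrt L\,M\le C\rho$. Substituting this into \eqref{rec}, with $J=\{a\}$ and $S=\emptyset$, completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{explicit} and Corollary \ref{cor}}\label{s:explicit}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $z=\tilde\lambda_i\ge\tau$. By Weyl's inequality, $\varepsilon z/2\le\lambda_i\le2z$. In particular, $\lambda_i$ is the $i$th largest eigenvalue of $\Lambda$, and $\delta_i\le2z$.

Take $H$ from Lemma \ref{schur}. Let $t$ be any real number, and put $h=\|H-tI\|$. Weyl's inequality gives $|z-t-\lambda_i|\le h$. Let $w=U^T\tilde u_i$, and let $w'$ be $w$ with its $i$th coordinate set to zero. From
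\[
(\Lambda-\lambda_i)w=(z-t-\lambda_i)w-(H-tI)w
\]
we get $\|w'\|_2\le\min\{1,2h/\delta_i\}$. Since $w_i\ge0$,
\[
1-w_i\le1-w_i^2\le\|w'\|_2^2+\|E\|^2/z^2.
\]
The decomposition $\tilde u_i-u_i=Q\tilde u_i+Uw'-(1-w_i)u_i$ now gives
\begin{equation}\label{split}
\|\tilde u_i-u_i\|_\infty\le\|Q\tilde u_i\|_\infty+\|u_i\|_\infty\frac{\|E\|^2}{z^2}+4\mu\min\Big\{1,\frac h{\delta_i}\Big\}.
\end{equation}
Take $t=0$. On $\mathcal E$, we have $h\le C(\rho(\mu^2)+\|E\|^2/z)$, and \eqref{eq:space} bounds the first term. To finish, note that $\|E\|^2/z^2\le\min\{1,2\|E\|^2/(z\delta_i)\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis gives $r\le L\le n/C$. For each column $u$ of $U$,
\[
\E\|QEu\|_2^2=\sum_aR_a\langle u,e_a\rangle^2-\E\|U^TEu\|_2^2\ge\varepsilon\sigma^2(n-1)-2r\sigma^2\ge\varepsilon\sigma^2n/2.
\]
By Fact \ref{conc}, with probability at least $1-e^{-L}$, we have $\|E\|=O(\sigma\sqrt n)$ and $\|QEu\|_2\ge c\sigma\sqrt n$ for all $r$ columns. If $\tilde\lambda_i$ is an outlier, then $u_i$ is one of these columns, and
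\[
QEu_i=\tilde\lambda_iQ(\tilde u_i-u_i)-QE(\tilde u_i-u_i).
\]
Hence $c\sigma\sqrt n\le2|\tilde\lambda_i|\,\|\tilde u_i-u_i\|_2$. Inserting this into \eqref{eq:main} gives the first inequality. The second follows from \eqref{rho} and $\mu\ge n^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{balanced}}\label{s:balanced}

Take $\varepsilon=1$, $\eta=K\sqrt L$, $T=\E\|E\|+C_0\eta$ and $h_0=\eta+\omega/\lambda_i$. By Fact \ref{conc}, $R\le\E\|E\|^2\le T^2$.

\begin{lemma}\label{iso}
Fix a real $z$ with $|z-\lambda_i|\le T$, and define $G$ by \eqref{G}. There is a deterministic $m\in[\frac3{4z},\frac3{2z}]$ such that for each unit vector $v$, with probability at least $1-e^{-8L}$,
\[
\|E\|\le T,\qquad\max_a|G_{aa}-m|+|v^TGv-m|\le Ch_0/z^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{balanced} given the lemma]
Apply the lemma to a $\frac14$-net of unit vectors in the range of $A$, and to a grid of $O(n)$ values of $z$ with spacing $\eta$. When $\|E\|\le T$, the resolvent is $O(\lambda_i^{-2})$-Lipschitz in $z$, and $|\tilde\lambda_i-\lambda_i|\le T$. So with probability at least $1-e^{-L}$, at the point $z=\tilde\lambda_i\ge\tau$ there is an $m\ge c/z$ with
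\[
\|\diag G-mI\|+\|U^TGU-mI\|\le Ch_0/z^2.
\]
By Lemma \ref{schur}, $\|H-(z-1/m)I\|\le Ch_0$.

On $\mathcal E$, summing the Neumann series gives $\|G^\circ U\|_{2,\infty}\le C\rho(\mu)/z^2$. Moreover,
\[
QGU=G^\circ U+(\diag G-mI)U-U(U^TGU-mI).
\]
Since $\tilde u_i=GU(U^TA\tilde u_i)$ and $\|A\tilde u_i\|_2\le2z$, we obtain $\|Q\tilde u_i\|_\infty\le C(\rho(\mu)+\mu h_0)/z$. Now use \eqref{split} with $t=z-1/m$, and note that $h_0/z\le C\min\{1,h_0/\delta_i\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
We have $z\ge3T$. The function
\[
f_v(E)=\max_{\|y\|_2\le3/(2z)}\big(2v^Ty-y^T(z-E)y\big)
\]
is convex and $O(z^{-2})$-Lipschitz, and it equals $v^TGv$ when $\|E\|\le T$. Apply Fact \ref{conc} to $f_v$, to each $f_{e_a}$, and to the norm. We get deterministic numbers $\bar f,m_1,\dots,m_n$ and an event $\Omega$, of probability at least $1-e^{-8L}$, on which
\[
\|E\|\le T,\qquad v^TGv=\bar f+O(\eta/z^2),\qquad G_{aa}=m_a+O(\eta/z^2)\ \text{ for all }a.
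\]
On $\Omega$ each $G_{aa}$ lies in $[\frac3{4z},\frac3{2z}]$, so we may take the $m_a$ in this interval.

We use the following observation twice. Suppose that $\E Y=0$, that $|Y|=O(nb)$ always, and that $Y=y+O(b)$ on $\Omega$, with $y$ deterministic. Then $y=O(b)$, because $\Pb(\Omega^c)\le n^{-8}$.

Let $x_a$ be the $a$th column of $E$ with its diagonal entry set to zero. It is independent of $G^{\{a\}}$. On $\Omega$, Lemma \ref{leave} and the Schur complement formula give
\[
(G^\circ v)_a=G_{aa}\,x_a^TG^{\{a\}}v,\qquad1/G_{aa}=z-\xi_{aa}-x_a^TG^{\{a\}}x_a.
\]

First take $Y=\sum_av_am_ax_a^TG^{\{a\}}v$. It has mean zero and is $O(nK/z^2)$. On $\Omega$, we have $m_a/G_{aa}=1+O(\eta/z)$ and $\|G^\circ v\|_2=O(1/z)$, so
\[
Y=v^TG^\circ v+O(\eta/z^2)=\bar f-\sum_am_av_a^2+O(\eta/z^2).
\]
Therefore $\bar f=\sum_am_av_a^2+O(\eta/z^2)$.

Next take $Y=\xi_{aa}+x_a^TG^{\{a\}}x_a-\sum_{b\ne a}\sigma_{ab}^2G^{\{a\}}_{bb}$. It has mean zero and is $O(nK)$. On $\Omega$, the matrix $G-G^{\{a\}}$ has rank at most two, so $\sum_b|G_{bb}-G^{\{a\}}_{bb}|=O(1/z)$. As $\sigma^2/z\le\eta$, the observation yields
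\[
1/m_a=z-\sum_b\sigma_{ab}^2m_b+O(\eta).
\]
This is an approximate form of the quadratic vector equation used in \cite{LWW}.

Let $\Delta=\max_am_a-\min_am_a$. Subtracting the equations for the two extreme indices gives
\[
\Delta\le\frac9{4z^2}\Big(R\Delta+\frac{3\omega}{2z}+C\eta\Big).
\]
Since $9R/(4z^2)\le1/4$, we get $\Delta\le Ch_0/z^2$. The lemma follows with $m=m_1$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{s:lower}

Put $\alpha=\sigma^2/K^2\ge CL/n$. Call a random variable {\it extremal} if it takes each of the values $\pm K$ with probability $\alpha/2$ and is zero otherwise. The {\it flat} vector on a set is its indicator, normalized to have length one.

\begin{lemma}\label{anti}
Let $m\ge L/\ell$, and let $\xi_1,\dots,\xi_m$ be independent and extremal. Then $m^{-1/2}\sum_j\xi_j\ge c\rho(m^{-1/2})$ with probability at least $4e^{-L}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower} given the lemma]
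It suffices to attain each of the two terms separately. By Fact \ref{conc}, after discarding an event of probability $e^{-10L}$, we may assume that $\|E\|\le5\sigma\sqrt n\le\lambda/10$. Then $z=\tilde\lambda_1\in[.9\lambda,1.1\lambda]$, and $\|U^T\tilde u_1\|_2\ge.9$ by Lemma \ref{schur}. The sizes $m,m_1,m_2$ below are at most $n/4$ by hypothesis.

\vskip2mm
{\noindent\bf The first term.} Let $m=\lceil\max\{\mu^{-2},L/\ell\}\rceil$, let $u$ be flat on $[m]$, and let $A=\lambda uu^T$. Take $E=xe_n^T+e_nx^T$, where $x$ has independent extremal entries on $[m]$ and is zero elsewhere. Pairing the eigenvector equation with $e_n$ and with $x$ gives
\[
(z^2-\|x\|_2^2)\langle\tilde u_1,e_n\rangle=\lambda\langle u,\tilde u_1\rangle\langle x,u\rangle.
\]
Hence $\|\tilde u_1-u\|_\infty\ge|\langle x,u\rangle|/(2\lambda)$. Now apply Lemma \ref{anti}, noting that $\rho(m^{-1/2})\ge\rho(\mu)/2$.

\vskip2mm
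{\noindent\bf The second term.} We take $A=\lambda u_1u_1^T+(\lambda-\delta)u_2u_2^T$ with $\|u_2\|_1\le2/\mu$. By Lemma \ref{schur}, $U^T\tilde u_1$ is an eigenvector of the $2\times2$ matrix $\Lambda+H$, whose eigenvalues differ by at most $\delta+2\|H\|$. If its direction is $(\cos\phi,\sin\phi)$, then $|H_{12}|\le(\delta+2\|H\|)|\sin\phi|$. Consequently,
\begin{equation}\label{rot}
\|\tilde u_1-u_1\|_\infty\ge\frac{|\langle\tilde u_1,u_2\rangle|}{\|u_2\|_1}\ge\frac\mu3\cdot\frac{|H_{12}|}{\delta+2\|H\|}.
\end{equation}
Also $\|H-U^TEU\|\le50\sigma^2n/\lambda$. Let $m_2=\lceil\mu^{-2}\rceil$, and let $C_3$ be a large absolute constant.

{\it Case 1: $\rho(\mu^2)\ge C_3\sigma^2n/\lambda$.} Let $m_1=\max\{m_2,\lceil L/(\ell m_2)\rceil\}$, so that
\[
L/\ell\le m_1m_2\le4\max\{\mu^{-4},L/\ell\}.
\]
Let $u_1,u_2$ be flat on disjoint sets of sizes $m_1,m_2$. Put independent extremal entries between the two sets, and no other noise. The matrix $U^TEU$ has zero diagonal. By Lemma \ref{anti}, its off-diagonal entry $y$ is at least $c\rho(\mu^2)$ with probability at least $4e^{-L}$. For large $C_3$ we then have $|H_{12}|\ge y/2$ and $\|H\|\le2y$, and \eqref{rot} gives the claim.

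{\it Case 2: $\rho(\mu^2)<C_3\sigma^2n/\lambda$.} Let $v_1,v_2$ be flat on disjoint sets $S_1,S_2$ of size $m_2$, and let $u_1,u_2=(v_1\pm v_2)/\sqrt2$. Put independent symmetric entries $\pm\sigma$ between $S_1$ and $[n]\setminus(S_1\cup S_2)$, and no other noise. Then $Ev_2=0$ and $U^TEU=0$. So all four entries of $H$ equal
\[
\tfrac12(Ev_1)^T(z-QEQ)^{-1}Ev_1\ge\|Ev_1\|_2^2/(3\lambda).
\]
The vector $Ev_1$ has at least $n/2$ independent coordinates with variance $\sigma^2$ and fourth moment at most $3\sigma^4$. By Chebyshev's inequality, $\|Ev_1\|_2^2\ge\sigma^2n/4$ with probability at least $1/2$. Again \eqref{rot} gives the claim. This case is an instance of the bias mechanism of \cite{LWW}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{anti}]
Put $x=\sqrt{L/(\alpha m)}$, so that $\rho(m^{-1/2})=\sigma\sqrt L\,(1+x/\log(e+x))$. Let $k=\lceil L/(20\log(e+x))\rceil$. The quantity $m\log(e+x)$ increases with $m$ and is at least $L/2$ at $m=L/\ell$. Hence $k\le m$.

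Split the variables into $k$ groups, each of size at least $m/(2k)$. A group sum $Y$ is symmetric and is an integer multiple of $K$. It has variance $s^2\ge\sigma^2m/(2k)$, and $\E Y^4\le3s^4+K^2s^2$. The Paley-Zygmund inequality gives
\[
\Pb\big(Y\ge\max\{K,s/2\}\big)\ge\frac9{32(3+K^2/s^2)}\ge\frac1{11(1+k/(\alpha m))}.
\]
If $k=1$, this is at least $\alpha/22\ge4e^{-L}$. If $k\ge2$, then $k\le L/(10\log(e+x))$, and the event occurs in all groups with probability at least
\[
(11(1+x^2))^{-k}\ge(e+x)^{-5k}\ge e^{-L/2}\ge4e^{-L}.
\]
When it occurs in all groups,
\[
m^{-1/2}\sum_j\xi_j\ge\max\{Kk/\sqrt m,\ \sigma\sqrt{k/8}\}.
\]
The first term is at least $c\rho(m^{-1/2})$ if $x\ge1$, and the second is if $x<1$.
\end{proof}

\section{Application: Low rank approximation and exact matrix completion}\label{s:app}

\begin{proof}[Proof of Theorem \ref{approx}]
Assume that $\mathcal E$ occurs, and write $\tilde A_t=\tilde U\tilde\Lambda\tilde U^T$. By \eqref{series},
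\[
\tilde A_t=\sum_{j,k\ge0}(E^jU)\,W\tilde\Lambda^{1-j-k}W^T(E^kU)^T.
\]
If $j+k\ge1$, the middle factor has norm at most $4t^{1-j-k}$. By \eqref{sum}, these terms contribute to each entry at most
\[
4t\Big(\sum_{k\ge0}t^{-k}\|E^kU\|_{2,\infty}\Big)^2\le Ct\big(\mu+\rho(\mu)/t\big)^2.
\]
By \eqref{W}, the remaining term $A'=UW\tilde\Lambda W^TU^T$ satisfies $\|A'-\tilde A_t\|\le3\|E\|$. Also $\|\tilde A_t-A\|\le t+\|E\|$, so $\|A'-A\|\le5t$. Since $A'-A=\Pi(A'-A)\Pi$, its entries are bounded by $5\mu^2t$. If no eigenvalue is kept, the same argument applies with $A'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mc}]
The rescaled observation is $A+E$, where $E$ has independent mean zero entries. Symmetrize as in Section \ref{rect}. Assumption \ref{as} then holds with $K=3B/p$, $\sigma=3B/\sqrt p$ and $\mu^2=\nu/N$. Summing the squared row lengths shows that $2r\le\nu$. Take $\varepsilon=1$ and $L=2r+2\log N\le\nu+2\log N$.

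Let $C_*$ be the constant of Theorem \ref{approx}, and set $c=1/(5C_*)$. The threshold is $t=c/\mu^2$. With probability at least $1-N^{-2}$, both Theorem \ref{approx} and the norm bound of Fact \ref{conc} apply. Writing $d=Np$ and using \eqref{rho}, we have
\[
\mu^2\tau=O\Big(\frac{B\nu}{\sqrt d}+\frac{B\nu L}d\Big),\qquad\mu\rho(\mu)\le3B\Big(\sqrt{\frac{\nu L}d}+\frac{\nu L}d\Big).
\]
By the density assumption, both quantities are at most $c$. Thus $t\ge\tau$, and before rounding each entry has error at most $2C_*c<1/2$.
\end{proof}

\end{document}
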